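\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{fact}[equation]{Fact}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Hyperbolic \& Quasihyperbolic Quasi-Geodesics]
{A Short Proof that Quasihyperbolic Geodesics\\ are Hyperbolic Quasi-Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buckley and Herron proved that the hyperbolic and quasihyperbolic distances of a
hyperbolic plane domain have the same quasi-geodesics. We derive their theorem
from two short lemmas and one subdivision of a geodesic, with constants that are
quadratic in the chordarc constant. The same lemmas show that if either distance
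is Gromov hyperbolic, then so is the other.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\Omega\subset\C$ be a domain that omits at least two points of $\C$; this
notation is fixed for the whole paper. Write $\lambda\,ds$ for the hyperbolic
metric of $\Omega$, with curvature $-1$, and $\delta^{-1}ds$ for its
quasihyperbolic metric, where $\delta(z):=\dist(z,\partial\Omega)$. The
corresponding distances are $h$ and $k$, and the corresponding lengths are
$\ell_h$ and $\ell_k$.

The classical comparisons between these metrics can be phrased in terms of their
ratio
\[
  u:=\frac{1}{\lambda\,\delta}\,.
\]
\begin{itemize}
\item By Schwarz's Lemma, $u\ge1/2$, and so $h\le2k$.
\item By Koebe's theorem, $u\le2$ when $\Omega$ is simply connected.
\item By a theorem of Beardon and Pommerenke \cite{BP}, $u$ is bounded exactly
when the complement of $\Omega$ in the Riemann sphere is uniformly perfect.
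\end{itemize}

When $u$ is unbounded the two distances can be far apart. In the punctured unit
disk, for $t\ge1$, the points $e^{-t}$ and $e^{-2t}$ are at hyperbolic distance
$\log2$ and at quasihyperbolic distance $t$. Herron and Lindquist \cite{HL} have
even found a domain for which $(\Omega,h)$ and $(\Omega,k)$ are not
quasiisometric. Nevertheless, Buckley and Herron \cite[Theorem~A]{BuH} discovered
that the two spaces always have the same quasi-geodesics. Our purpose is to give
a short proof of their theorem, in the following form. (The terminology is
recalled in \S\ref{s:paths}.)

\begin{Thm}\label{T:A}
Let $\Lambda\ge1$, and let $\gamma$ be a hyperbolic or a quasihyperbolic
$\Lambda$-chordarc path in $\Omega$ with endpoints $a,b$. Then
\[
  \ell_k(\gamma)\le10^7\Lambda^2\,k(a,b)
  \quad\text{and}\quad
  \ell_h(\gamma)\le10^7\Lambda^2\,h(a,b)\,.
\]
In particular, both inequalities hold with the constant $10^7$ for geodesics of
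either type, and with the constant $10^7\Lambda^4$ for $\Lambda$-quasi-geodesics
of either type.
\end{Thm}

Since the theorem applies to every subpath, a quasi-geodesic for one distance is,
after reparametrization, a quasi-geodesic for the other. We have made no attempt
to reduce the factor $10^7$. For comparison, the constants in the arXiv version
of \cite{BuH} involve $e^{6\mu}$ with $\mu=7e^{\Lambda}$.

The other main result of Buckley and Herron \cite[Theorem~B]{BuH} also follows
quickly. For Denjoy domains it is due to H\"ast\"o, Portilla, Rodr\'{\i}guez and
Tour\'{\i}s \cite{HPRT}.

\begin{Thm}\label{T:B}
If one of the spaces $(\Omega,h)$, $(\Omega,k)$ is Gromov hyperbolic, then so is
the other, with a constant that depends only on the given one.
\end{Thm}

\medskip

Here is the plan for Theorem~\ref{T:A}. A point where $u$ is large sits in the
middle of a wide round annulus on which both metrics are roughly constant
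multiples of a flat cylinder metric (Lemma~\ref{L:annulus}). Consequently, if a
chordarc path goes through such a point, then every path with the same endpoints
passes nearby (Lemma~\ref{L:bottle}). To compare a chordarc path $\gamma$ with a
geodesic $\alpha$, we mark $\alpha$ at equal quasihyperbolic steps, cut it at the
marks where $u$ is large, and join each cut point to $\gamma$ by a short path. On
each of the resulting pieces $u$ is constant up to a bounded factor, so there it
does not matter which metric is used. Adding up finishes the proof.

The ideas behind the two lemmas are not new. The first is proved by the method of
Beardon and Pommerenke \cite{BP}, who trap $\Omega$ between an annulus and a
twice punctured plane; related estimates appear in \cite[\S\S3.1,\,4]{BuH}. The
second is a form of the ``annulus bounce or cross'' property of
\cite[\S3.3]{BuH}, whose quasihyperbolic case goes back to V\"ais\"al\"a
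\cite[Lemma~3.6]{V}. We phrase it as a bottleneck condition in the spirit of
Manning \cite{M}. Chaining along one path in order to estimate another is also a
familiar device in coarse geometry.

The simplification lies in the choice of subdivision. Buckley and Herron cut both
paths along maximal separating annuli. They must then show that the cores of
these annuli are disjoint and are crossed in order, estimate lengths inside three
kinds of annuli, and distinguish several cases according to the position of the
endpoints. Our pieces of $\alpha$ are non-overlapping by construction, and our
pieces of $\gamma$ need only cover $\gamma$, in any order. Thus none of those
steps is required, and both inequalities come from one argument. We use no result
of \cite{BuH}. Beyond Schwarz's Lemma and the existence of geodesics, the only
input to Theorem~\ref{T:A} is the classical Fact~\ref{F:01}.

The length comparison in annuli \cite[Theorem~C]{BuH}, on which the original
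proofs rest, now becomes a consequence. We obtain it with collars of modulus
$\log2$, whatever the value of $\Lambda$.

\begin{Thm}\label{T:C}
Suppose that $o\in\C\setminus\Omega$, that $R\ge er>0$, and that $\Omega$ contains
$\{r/2<|z-o|<2R\}$. Let $\gamma_1,\gamma_2$ be rectifiable paths in $\Omega$, each
going from the circle $\{|z-o|=r\}$ to the circle $\{|z-o|=R\}$. If $\gamma_1$ is
a hyperbolic or a quasihyperbolic $\Lambda$-chordarc path, then
\[
  \ell_g(\gamma_1)\le10^{13}\Lambda^2\,\ell_g(\gamma_2)
  \quad\text{for both $g=h$ and $g=k$.}
\]
\end{Thm}

Section~\ref{S:prelim} fixes terminology and Section~\ref{S:tools} contains the
two lemmas. Theorems~\ref{T:A}, \ref{T:C} and \ref{T:B} are proved in
Sections~\ref{S:A}, \ref{S:C} and \ref{S:B} respectively.

\section{Preliminaries}\label{S:prelim}

\subsection{Paths \& Geodesics}\label{s:paths}
Paths are parametrized by compact intervals, and we use one symbol for a path and
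its image. We write $\alpha\star\beta$ for a concatenation and $\alpha^{-1}$ for
the reverse of $\alpha$. The letters $f$ and $g$ each stand for one of the
distances $h,k$. Both distances are geodesic: any two points $a,b\in\Omega$ are
joined by a path of $g$-length $g(a,b)$.

A rectifiable path $\gamma$ is \emph{$\Lambda$-chordarc} for $g$ if
\[
  \ell_g(\gamma|_{[s,t]})\le\Lambda\,g(\gamma(s),\gamma(t))
  \quad\text{whenever $s\le t$.}
\]
This property passes to subpaths, and geodesics have it for every $\Lambda\ge1$.
As in \cite{BuH}, a \emph{$\Lambda$-quasi-geodesic} is a $\Lambda$-bi-Lipschitz
embedding of an interval; it is $\Lambda^2$-chordarc. Conversely, a
$\Lambda$-chordarc path parametrized by arclength is a $\Lambda$-quasi-geodesic.
In particular we may treat chordarc paths as injective, and write $\gamma[x,y]$
for the subarc between the points $x,y\in\gamma$, traversed from $x$ to $y$.

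\subsection{Conformal Metrics}
The function $u$ is continuous, $u\ge1/2$, and
$\delta^{-1}ds=u\,\lambda\,ds$. We say that $u$ \emph{varies by at most $Q$} on a
set $E$ if $\sup_Eu\le Q\inf_Eu$. In that case, for all rectifiable paths
$\beta,\beta'$ in $E$, all $t>0$, and all $f,g\in\{h,k\}$,
\begin{equation}\label{E:transfer}
  \ell_f(\beta)\le t\,\ell_f(\beta')
  \quad\Longrightarrow\quad
  \ell_g(\beta)\le Qt\,\ell_g(\beta')\,,
\end{equation}
because the ratio of the two densities involved is $1$, $u$ or $1/u$.

Holomorphic maps do not increase the hyperbolic metric. Thus enlarging $\Omega$
does not increase $\lambda$, and $\lambda(\varphi(0))\,|\varphi'(0)|\le2$ for every
holomorphic map $\varphi$ of the unit disk $\D$ into $\Omega$. We also need the
standard lower bound for the hyperbolic density $\lambda_{01}$ of
$\C\setminus\{0,1\}$; see Hempel \cite{H} or Jenkins \cite{J}.

\begin{fact}\label{F:01}
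For $w\in\C\setminus\{0,1\}$ we have
$1/\lambda_{01}(w)\le|w|\bigl(\kappa+\bigl|\log|w|\bigr|\bigr)$, where
$\kappa=\Gamma(1/4)^4/(4\pi^2)=4.37\ldots<5$.
\end{fact}

So if $0$ and $\xi\ne0$ both lie outside $\Omega$, then scaling and monotonicity
give
\begin{equation}\label{E:01}
  \frac1{|w|\,\lambda(w)}\le5+\bigl|\log|\xi|\bigr|+\bigl|\log|w|\bigr|
  \quad\text{for all $w\in\Omega$.}
\end{equation}

\section{Two Tools}\label{S:tools}

Euclidean similarities preserve $h$, $k$ and $u$. When studying a given point
$z\in\Omega$ we may therefore assume that $z=1$ and that $0$ is a boundary point
nearest to $z$. We then say that $z$ is \emph{normalized}.

\subsection{The Annulus about a Point}

\begin{lma}\label{L:annulus}
Suppose that $z$ is normalized and $u(z)\ge15$. Then there is a number
$m\ge2u(z)/3$ such that
$A:=\bigl\{w:\bigl|\log|w|\bigr|\le m/2\bigr\}$ lies in $\Omega$ and, for
$w\in A$,
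\begin{equation}\label{E:cyl}
  \frac1{|w|}\le\frac1{\delta(w)}\le\frac2{|w|}
  \quad\text{and}\quad
  \frac1{2m|w|}\le\lambda(w)\le\frac4{m|w|}\,.
\end{equation}
Moreover, $u$ varies by at most $16$ on $A$, and $A$ contains each point $w$ with
$k(z,w)\le u(z)/3$ or $h(z,w)\le1/4$.
\end{lma}

\begin{proof}
Choose $\xi\in\C\setminus(\Omega\cup\{0\})$ to minimize
$m:=\bigl|\log|\xi|\bigr|$. Then $\Omega$ contains the annulus
$A':=\bigl\{w:\bigl|\log|w|\bigr|<m\bigr\}$. Taking $w=1$ in \eqref{E:01} gives
$u(z)\le5+m$, so $m\ge2u(z)/3\ge10$.

Let $w\in A$. Since $0\notin\Omega$ and $A'$ contains the open disk with center
$w$ and radius $|w|/2$, we have $|w|/2\le\delta(w)\le|w|$. By \eqref{E:01},
$1/(|w|\lambda(w))\le5+3m/2\le2m$. The map $\zeta\mapsto we^{m\zeta/2}$ sends
$\D$ into $A'$, so $\lambda(w)\,|w|m/2\le2$. This proves \eqref{E:cyl}, which in
turn gives $m/4\le u\le4m$ on $A$.

Finally, a geodesic from $z$ to a point outside $A$ has a proper initial subarc
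in $A$ that ends on $\partial A$. Along this subarc $\int|dw|/|w|\ge m/2$. By
\eqref{E:cyl}, its $k$-length is at least $m/2\ge u(z)/3$ and its $h$-length is at
least $1/4$.
\end{proof}

Truncating $u$ from below gives a statement that is valid at all points.

\begin{cor}\label{C:harnack}
Let $T\ge15$ and $v:=\max\{u,T\}$.
\begin{enumerate}
\item[(a)] If $k(z,w)\le T/3$ or $h(z,w)\le1/4$, then
$v(w)/16\le v(z)\le16\,v(w)$.
\item[(b)] If $V/16\le v\le16V$ on a set $E$, for some $V>0$, then $u$ varies by
at most $512\,T$ on $E$.
\end{enumerate}
\end{cor}

\begin{proof}
The upper bound in (a) is trivial if $u(z)\le T$, and otherwise follows from
Lemma~\ref{L:annulus}. The lower bound follows by symmetry. For (b), note that
$u\le v\le2Tu$, since $u\ge1/2$.
\end{proof}

\subsection{Bottlenecks}

\begin{lma}\label{L:bottle}
Let $\gamma$ be $\Lambda$-chordarc for $f\in\{h,k\}$, and let $z\in\gamma$ satisfy
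$u(z)\ge39\Lambda$. Then every path $\beta$ in $\Omega$ that joins the endpoints
of $\gamma$ contains a point $w$ with $k(z,w)\le33\Lambda$.
\end{lma}

\begin{proof}
Normalize $z$. The annulus
$B:=\bigl\{w:\bigl|\log|w|\bigr|\le13\Lambda\bigr\}$ lies in the annulus $A$ of
Lemma~\ref{L:annulus}. By \eqref{E:cyl}, a radial segment followed by a circular
arc joins $z$ to any point of $B$ with $k$-length at most
$2(13\Lambda+\pi)\le33\Lambda$. So it suffices to show that $\beta$ meets $B$.

Suppose it does not. Then both endpoints of $\gamma$ lie in one component of
$\C\setminus B$. Hence $\gamma$ meets the circle that bounds this component at a
point $p$ before $z$ and at a point $q$ after $z$. By \eqref{E:cyl}, there is a
$c>0$ such that the density of $f$ lies between $c/|w|$ and $8c/|w|$ on $B$.
Going from $p$ to $q$ along the circle shows that $f(p,q)\le8\pi c$. On the other
hand, each of $\gamma[z,p]$ and $\gamma[z,q]$ begins with a subarc in $B$ from $z$
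to $\partial B$, whose $f$-length is at least $13\Lambda c$. Therefore
\[
  26\Lambda c\le\ell_f(\gamma[p,q])\le\Lambda f(p,q)\le8\pi\Lambda c\,,
\]
which is false because $8\pi<26$.
\end{proof}

\section{Proof of Theorem~\ref{T:A}}\label{S:A}

Let $f,g\in\{h,k\}$, let $\gamma$ be a path from $a$ to $b$ that is
$\Lambda$-chordarc for $f$, and let $\alpha$ be a $g$-geodesic from $a$ to $b$. We
may assume that $a\ne b$. We must show that
$\ell_g(\gamma)\le10^7\Lambda^2\ell_g(\alpha)$. Put
\[
  D:=33\Lambda\,,\qquad T:=9D\,,\qquad v:=\max\{u,T\}\,,
\]
and call a point \emph{deep} if $u\ge T$ there. Lemma~\ref{L:bottle} applies, with
the distance bound $D$, at each deep point of $\alpha$ and at each deep point of
any subarc of $\gamma$.

\subsection{The Subdivision}
Mark those points of $\alpha\setminus\{b\}$ whose quasihyperbolic arclength from
$a$, measured along $\alpha$, is a positive integer multiple of $D$. Let
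$x_1,\dots,x_{n-1}$ be the deep marks, in order along $\alpha$ (there may be
none), and put $x_0:=a$, $x_n:=b$.

For $0<i<n$, Lemma~\ref{L:bottle}, applied to the chordarc path $\alpha$, gives a
path $\eta_i$ from $x_i$ to a point $y_i\in\gamma$ with $\ell_k(\eta_i)\le D$. Let
$\eta_0$ and $\eta_n$ be the constant paths at $y_0:=a$ and $y_n:=b$. For
$1\le i\le n$ define
\[
  \alpha_i:=\alpha[x_{i-1},x_i]\,,\qquad
  \beta_i:=\eta_{i-1}^{-1}\star\alpha_i\star\eta_i\,,\qquad
  \gamma_i:=\gamma[y_{i-1},y_i]\,.
\]
Then $\beta_i$ and $\gamma_i$ have the same endpoints. The points $y_i$ need not
occur in order along $\gamma$. However, the union of the $\gamma_i$ is a connected
subset of $\gamma$ that contains $a$ and $b$, so it is all of $\gamma$.

\subsection{Comparing the Pieces}
We claim that $u$ varies by at most $512\,T$ on each set $\beta_i\cup\gamma_i$.

First, there is a number $V$ such that each point of $\alpha_i$ is within
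$k$-distance $D$ of the set $\{v=V\}$. Indeed, if $\ell_k(\alpha_i)\le D$, take
$V:=v(x_i)$. Otherwise each point of $\alpha_i$ is within $D$ of a mark interior
to $\alpha_i$; such marks are not deep, so we can take $V:=T$.

Hence each point of $\beta_i$ is within $2D$ of $\{v=V\}$. By
Lemma~\ref{L:bottle}, applied to $\gamma_i$ and $\beta_i$, each deep point of
$\gamma_i$ is within $3D=T/3$ of that set. So Corollary~\ref{C:harnack}(a) gives
\begin{equation}\label{E:V}
  V/16\le v\le16V
\end{equation}
on $\beta_i$ and at the deep points of $\gamma_i$. Suppose that $\gamma_i$ also has
points that are not deep; there $v=T$. Either $y_i\in\beta_i$ is one of them, or
by continuity $\gamma_i$ contains a point with $u=T$, which is deep. In both cases
$T$ is among the values of $v$ already bounded in \eqref{E:V}. Thus \eqref{E:V}
holds on all of $\beta_i\cup\gamma_i$, and the claim follows from
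Corollary~\ref{C:harnack}(b).

The chordarc condition gives $\ell_f(\gamma_i)\le\Lambda\,\ell_f(\beta_i)$. By the
claim and \eqref{E:transfer},
\begin{equation}\label{E:piece}
  \ell_g(\gamma_i)\le512\,T\Lambda\,\ell_g(\beta_i)\,.
\end{equation}

\subsection{Adding Up}
Let $0<i<n$. The $k$-length of $\alpha_i$ is a positive multiple of $D$, so
$\alpha_i$ has a final subarc $\alpha_i^*$ with
$\ell_k(\alpha_i^*)=D\ge\ell_k(\eta_i)$. Both $\alpha_i^*$ and $\eta_i$ stay within
$k$-distance $D\le u(x_i)/3$ of the deep point $x_i$. By Lemma~\ref{L:annulus},
$u$ varies by at most $16$ on their union, so \eqref{E:transfer} gives
$\ell_g(\eta_i)\le16\,\ell_g(\alpha_i)$. Therefore
\[
  \sum_{i=1}^n\ell_g(\beta_i)
  =\ell_g(\alpha)+2\sum_{0<i<n}\ell_g(\eta_i)\le33\,\ell_g(\alpha)\,.
\]
Since the $\gamma_i$ cover $\gamma$, and $T=297\Lambda$, we conclude from
\eqref{E:piece} that
\[
  \ell_g(\gamma)\le\sum_{i=1}^n\ell_g(\gamma_i)
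  \le33\cdot512\cdot297\,\Lambda^2\,\ell_g(\alpha)
  \le10^7\Lambda^2\,g(a,b)\,.
\]
The last assertion of the theorem follows because geodesics are $1$-chordarc and
$\Lambda$-quasi-geodesics are $\Lambda^2$-chordarc. \qed

\section{Length Estimates in Annuli}\label{S:C}

Here we prove Theorem~\ref{T:C}. Assume that $o=0$, and let $\gamma_j$ go from
$a_j$ to $b_j$, where $|a_j|=r$ and $|b_j|=R$. On these two circles
$\delta(z)\ge|z|/2$, so $k(a_1,a_2)\le2\pi$ and $k(b_1,b_2)\le2\pi$. Since
$\delta(z)\le|z|$ everywhere, $\ell_k(\gamma_2)\ge\log(R/r)\ge1$.

By Corollary~\ref{C:harnack} with $T=21$, the function $u$ varies by at most
$Q:=512\cdot21$ on the closed $k$-ball of radius $7$ about $a_2$. This ball
contains a $k$-geodesic from $a_2$ to $a_1$, as well as an initial subpath of
$\gamma_2$ of $k$-length $1$. So \eqref{E:transfer} gives
$g(a_1,a_2)\le2\pi Q\,\ell_g(\gamma_2)$. The same bound holds for $g(b_1,b_2)$.
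Hence
\[
  g(a_1,b_1)\le(1+4\pi Q)\,\ell_g(\gamma_2)\le10^6\,\ell_g(\gamma_2)\,,
\]
and it remains only to apply Theorem~\ref{T:A} to $\gamma_1$. \qed

\section{Gromov Hyperbolicity}\label{S:B}

A triangle is \emph{$\Theta$-thin} if each side lies within distance $\Theta$ of
the union of the other two. A geodesic space is \emph{Gromov hyperbolic}, with
constant $\Theta$, if all its geodesic triangles are $\Theta$-thin. We use the
following standard consequence of the stability of quasi-geodesics
\cite[III.H.1.7 and III.H.1.8]{BrH}.

\begin{fact}\label{F:thin}
In a geodesic space that is Gromov hyperbolic with constant $\Theta$, every
triangle with $L$-chordarc sides is $\Theta'$-thin, where $\Theta'$ depends only on
$\Theta$ and $L$.
\end{fact}

\subsection{Proof of Theorem~\ref{T:B}}
Let $\Theta'$ be the constant of Fact~\ref{F:thin} for $L=10^7$.

If $(\Omega,k)$ is Gromov hyperbolic with constant $\Theta$, we argue as in
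\cite{BuH}. By Theorem~\ref{T:A}, each $h$-geodesic triangle is $\Theta'$-thin for
$k$. Since $h\le2k$, it is $2\Theta'$-thin for $h$.

Now let $(\Omega,h)$ be Gromov hyperbolic with constant $\Theta$. Let $z$ be a
point on one side of a $k$-geodesic triangle, and let $\beta$ be the path formed by
the other two sides. If $u(z)\ge39$, then $k(z,\beta)\le33$ by
Lemma~\ref{L:bottle}. Suppose that $u(z)<39$. By Theorem~\ref{T:A} and
Fact~\ref{F:thin}, some $h$-geodesic of $h$-length at most $\Theta'$ joins $z$ to
$\beta$. Divide it into at most $4\Theta'+1$ arcs of $h$-length at most $1/4$.
Applying Corollary~\ref{C:harnack}(a) with $T=39$ to these arcs in turn, we find
that $u\le M:=39\cdot16^{4\Theta'+1}$ along the geodesic. Hence
$k(z,\beta)\le M\Theta'$. So every $k$-geodesic triangle is
$\max\{33,M\Theta'\}$-thin. \qed

\begin{thebibliography}{HPRT10}

\bibitem[BP78]{BP}
A.F. Beardon and Ch. Pommerenke, \emph{The Poincar\'e metric of plane domains},
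J. London Math. Soc. (2) \textbf{18} (1978), 475--483.

\bibitem[BrH99]{BrH}
M.R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature},
Springer-Verlag, Berlin, 1999.

\bibitem[BuH20]{BuH}
S.M. Buckley and D.A. Herron, \emph{Quasihyperbolic geodesics are hyperbolic
quasi-geodesics}, J. Eur. Math. Soc. \textbf{22} (2020), no.~6, 1917--1970.
Section numbers refer to arXiv:1704.07193.

\bibitem[HPRT10]{HPRT}
P. H\"ast\"o, A. Portilla, J.M. Rodr\'{\i}guez, and E. Tour\'{\i}s, \emph{Gromov
hyperbolic equivalence of the hyperbolic and quasihyperbolic metrics in Denjoy
domains}, Bull. Lond. Math. Soc. \textbf{42} (2010), 282--294.

\bibitem[Hem79]{H}
J.A. Hempel, \emph{The Poincar\'e metric on the twice punctured plane and the
theorems of Landau and Schottky}, J. London Math. Soc. (2) \textbf{20} (1979),
435--445.

\bibitem[HL21]{HL}
D.A. Herron and J. Lindquist, \emph{Hyperbolic distance versus quasihyperbolic
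distance in plane domains}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021);
arXiv:2011.11016.

\bibitem[Jen81]{J}
J.A. Jenkins, \emph{On explicit bounds in Landau's theorem II}, Canad. J. Math.
\textbf{33} (1981), 559--562.

\bibitem[Man05]{M}
J.F. Manning, \emph{Geometry of pseudocharacters}, Geom. Topol. \textbf{9}
(2005), 1147--1185.

\bibitem[V\"ai05]{V}
J. V\"ais\"al\"a, \emph{Hyperbolic and uniform domains in Banach spaces}, Ann.
Acad. Sci. Fenn. Math. \textbf{30} (2005), 261--302.

\end{thebibliography}

\end{document}
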